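# A short proof of the Napier–Ramachandran theorem on filtered ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Napier and Ramachandran proved that a complete Kähler manifold with at least three filtered ends maps properly and holomorphically onto a Riemann surface, provided it has bounded geometry, has a Green's function vanishing at infinity, or is weakly 1-complete. We give a short proof from textbook results. The main device is to normalize harmonic functions by their flux. This bounds energy by oscillation and replaces the potential theory of parabolic ends used in earlier proofs.

## 1. Introduction

Let $p:\tilde X\to X$ be the universal covering of a connected manifold. The *filtered ends* of $X$ are the elements of $\varprojlim_K\pi_0(p^{-1}(X\setminus K))$, where $K$ runs over the compact subsets of $X$. Their number is $\tilde e(X)$.

A *$\Lambda$-chart* in a Kähler manifold $(X,g)$ of dimension $n$ is a biholomorphism $\Psi$ from the unit ball of $\mathbb C^n$ onto an open set, with $\Lambda^{-1}g_{\mathbb C^n}\le\Psi^*g\le\Lambda g_{\mathbb C^n}$. We say that $X$ has *bounded geometry along* $Z\subset X$ if, for some $\Lambda$, every point of $Z$ is the centre $\Psi(0)$ of a $\Lambda$-chart. This holds when $Z$ is compact, and it passes to coverings.

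**Theorem 1** (Napier–Ramachandran [NR08, Theorem 0.1]). *Let $X$ be a connected complete Kähler manifold with $\tilde e(X)\ge3$. Assume one of the following:*

- *(i) $X$ has bounded geometry;*
- *(ii) $X$ has a positive Green's function $G$ that vanishes at infinity;*
- *(iii) $X$ has a continuous plurisubharmonic exhaustion function.*

*Then $X$ admits a proper holomorphic map onto a Riemann surface.*

In (i), [NR08] also assumes bounds on two derivatives of $\Psi^*g$. We do not need them.

### Previous proofs

The case of three ordinary ends is due to Gromov [G89, G91], Li [L90] and Napier–Ramachandran [NR95]. Delzant and Gromov [DG] treated filtered ends when (i) and (ii) both hold, using harmonic maps to trees. See [Py] for a textbook account of the subject.

The proof of Theorem 1 in [NR08] uses the three-ends theorem, Grigor'yan's massive sets, an $L^2$ cup product lemma, and a separate lemma that extends a fibration from an open subset to $X$. It divides into cases according to the number of ends, their types, and the degrees of certain coverings.

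The simplest proof of the full theorem known to me is in [NR09]. It improves the cup product lemma and removes the massive sets. Both proofs rely on the existence theorem for pluriharmonic functions [NR95, Theorem 2.6]. That theorem rests on Sario's principal functions, Nakai's construction of the Evans–Selberg potential, and work of Sullivan.

### What is new

The contribution of this paper is the proof. It assumes none of the results just mentioned, and it has three features.

1. One limit of Dirichlet problems, normalized to have flux one, gives a pluriharmonic function for every component of $p^{-1}(X\setminus K)$, parabolic or not. The key estimate is $\int_A|du|^2\le\operatorname{osc}_Au$.
2. The number three is used once: three nonzero vectors cannot be pairwise negative multiples of each other. There are no cases according to the number of ends or the degree of a covering.
3. All the functions are defined on the whole of $\tilde X$. They therefore define a foliation of $X$ itself, and the required map is the projection to its leaf space.

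Sections 2–4 prove the following statement.

**Theorem 2.** *Let $X$ be a connected complete Kähler manifold with $\tilde e(X)\ge3$. Suppose there is a continuous superharmonic function $w>0$ such that $X$ has bounded geometry along $\{w\ge\varepsilon\}$ for every $\varepsilon>0$. Then $X$ admits a proper holomorphic map with connected fibres onto a Riemann surface.*

Case (i) of Theorem 1 is $w=1$, and case (ii) is $w=\min(1,G(o,\cdot))$. Section 5 deduces case (iii). Section 6 is a supplement that derives the variant with ends of mixed types [NR08, Theorem 3.1].

Several ideas are borrowed. Rescaled Dirichlet solutions appear in Li–Tam [LT]. Lemma 3 imitates the fact that no wire of an electrical network carries more than the total current. The integration by parts that gives pluriharmonicity is that of [G91, L90]. Lemma 5 is a variant of the cup product lemma of [NR09]. The use of volume to find and propagate compact leaves follows [G91, ABR, NR09], and Lemma 9 is a form of Stein's continuity of levels. Hypotheses similar to that of Theorem 2 occur in [NR19].

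### Tools

Besides basic elliptic theory and local complex analysis, we use four standard facts.

- **Local boundedness** [GT, Theorem 8.17]. A harmonic function $v$ in a $\Lambda$-chart satisfies $v(z)^2\le C(n,\Lambda)\,r^{-2n}\int_{B(z,r)}v^2$ for every coordinate ball $B(z,r)$.
- **Lelong's bound** [Ch, §15]. An analytic hypersurface of a Euclidean ball of radius $r$ that passes through the centre has volume at least $c_nr^{2n-2}$.
- **Stein factorization** [GR, Chapter 10]. A proper holomorphic map from a manifold $N$ factors as a proper surjection $q:N\to S$ with connected fibres, followed by a finite map. Here $S$ is normal and $\mathcal O_S=q_*\mathcal O_N$.
- **Richberg smoothing** [R; D92, §2], not needed for (i) or (ii). Let $\rho_0$ be continuous and plurisubharmonic, $\kappa$ a Kähler form, and $\delta>0$ a continuous function. Then there is a smooth $\rho$ with $|\rho-\rho_0|<\delta$ and $dd^c\rho\ge-\delta\kappa$.

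We assume $n\ge2$, since otherwise there is nothing to prove. We write $\kappa$ for the Kähler form and $d^c=i(\bar\partial-\partial)$. On a complete manifold with a base point, $\eta_R$ denotes a Lipschitz cutoff that equals $1$ on the metric ball $B_R$, vanishes outside $B_{2R}$, and has $|d\eta_R|\le1/R$.

## 2. Pluriharmonic functions of unit flux

Every compact subset of $X$ lies in a compact connected domain $K$ with smooth boundary whose complement has no relatively compact component. So $\tilde e(X)\ge3$ implies:

$(*)$ *For some such $K$, the set $\Sigma$ of components of $p^{-1}(X\setminus K)$ has at least three elements.*

We use the hypothesis on filtered ends only through $(*)$. Replacing $w$ by $\min(1,w/\min_Kw)$, we assume that $w\le1$ and that $w=1$ on $K$. Functions and their lifts to coverings are denoted by the same letter.

The deck group $\Gamma$ acts on $\Sigma$ with finitely many orbits. For $\sigma\in\Sigma$ with stabilizer $\Gamma_\sigma$, put
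$$M=M_\sigma=\tilde X/\Gamma_\sigma,\qquad E=\sigma/\Gamma_\sigma\subset M.$$
Then $\bar E$ projects diffeomorphically onto the closure of a component of $X\setminus K$. So $\partial E$ is a compact real hypersurface. It divides $M$ into two *sides*, $E$ and $M\setminus\bar E$. Neither side is relatively compact, since each contains the image of an element of $\Sigma$.

**Lemma 3.** *Let $v$ be a harmonic function in a $\Lambda$-chart such that*
$$\int_A|dv|^2\le\operatorname{osc}_Av\quad\text{for every compact set }A.\tag{1}$$
*Then the oscillation of $v$ on $\{|z|\le1/4\}$ is at most $C(n,\Lambda)$.*

*Proof.* Let $\omega(r)$ be the oscillation on $\{|z|\le r\}$, and let $1/4\le r<s\le1/2$. Apply local boundedness to $v$ minus its mean over $\{|z|\le s\}$. Poincaré's inequality and (1) then give
$$\omega(r)^2\le C(s-r)^{-2n}\int_{|z|\le s}|dv|^2\le C(s-r)^{-2n}\omega(s).\tag{2}$$
Let $m=\sup_{1/4\le r<1/2}(1/2-r)^{2n}\omega(r)$, which is finite. Take $s$ midway between $r$ and $1/2$, and multiply (2) by $(1/2-r)^{4n}$. This gives $m^2\le2^{4n}Cm$, so $m\le 2^{4n}C$. ∎

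**Proposition 4.** *There is a pluriharmonic function $u$ on $M$ such that:*

- *(a) $u\le0$ outside $E$, and $u>0$ somewhere;*
- *(b) $|u(x)-u(y)|\le C(1+\operatorname{dist}(x,y))$ for all $x,y$;*
- *(c) $\int_{\{|u|\le t\}}|du|^2\le2t$ for all $t>0$;*
- *(d) for each $s<\sup u$, the function $w$ has a positive lower bound on $E\cap\{u\le s\}$.*

*Proof. Construction.* Exhaust $M$ by relatively compact smooth domains $\Omega_k\supset\partial E$. Each $\partial\Omega_k$ meets both sides. Let $h_k$ be the harmonic function on $\Omega_k$ equal to $1$ on $\partial\Omega_k\cap E$ and to $0$ on the rest of $\partial\Omega_k$.

Let $c_k$ be the flux of $\nabla h_k$ across $\partial E$ into $E$. By Green's formula, $\int_{\{h_k=t\}}|dh_k|=c_k$ for every regular value $t\in(0,1)$. In particular $c_k>0$. Put
$$u_k=\big(h_k-\max_{\partial E}h_k\big)/c_k.$$
This function has flux one through its regular levels, so it satisfies (1) by the coarea formula.

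Each $u_k$ vanishes somewhere on the compact set $\partial E$. By Lemma 3 and the connectedness of $M$, the $u_k$ are locally uniformly bounded. Hence a subsequence converges in $C^1_{\rm loc}$ to a harmonic function $u$. It satisfies (1), which gives (c).

The function $u$ has flux one across $\partial E$, so it is not constant. The maximum principle gives $u_k\le0$ outside $E$, and hence $u\le 0$ there. Since $u$ vanishes somewhere, the strong maximum principle gives (a).

*Growth.* Let $D$ be one of the two sides. If $w\equiv1$ on $D$, then $M$ has bounded geometry along $D$. By Lemma 3, $u$ has uniformly bounded oscillation on balls of a fixed small radius centred in $D$. If $D=E$, then (d) is trivial.

Suppose instead that $w(x_0)<1$ for some $x_0\in D$. Let $v_k=u_k$ if $D=E$, and $v_k=-u_k$ otherwise. Then $v_k$ equals its maximum $b_k\ge0$ on $\partial\Omega_k\cap D$. Also $|v_k|\le C_1$ on $\partial E$, with $C_1$ independent of $k$. Since $w$ is superharmonic and equals $1$ on $\partial E$,
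$$0\le b_k-v_k\le(b_k+C_1)\,w\quad\text{on }D\cap\Omega_k.$$
Evaluating at $x_0$ shows that $b_k$ is bounded. Along a subsequence $b_k\to b$, and $v=\lim v_k$ satisfies $0\le b-v\le(b+C_1)w$ on $D$. So $u$ is bounded on $D$. If $D=E$, then $b\ge\sup u$ and (d) follows.

In either case, $u$ has uniformly bounded oscillation on the balls of a fixed small radius contained in $D$. The balls that meet $\partial E$ lie in a compact set. Chaining balls along a geodesic gives (b).

*Pluriharmonicity.* The closed real $(1,1)$-form $\alpha=dd^cu$ has trace zero. Hence $\alpha\wedge\alpha\wedge\kappa^{n-2}=-c|\alpha|^2dV$ with $c>0$. By Stokes' theorem,
$$\int\eta_R^2\,\alpha\wedge\alpha\wedge\kappa^{n-2}=-2\int\eta_R\,d\eta_R\wedge d^cu\wedge\alpha\wedge\kappa^{n-2}.$$
Cauchy–Schwarz, (1) and (b) now give
$$\int\eta_R^2|\alpha|^2\le\frac C{R^2}\int_{B_{2R}}|du|^2\le\frac C{R^2}\operatorname{osc}_{B_{2R}}u=O(1/R).$$
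Thus $\alpha=0$. ∎

Apply the proposition to one $\sigma$ in each orbit, and call the result $u_\sigma$. On $\tilde X$, set $u_{\gamma\sigma}=u_\sigma\circ\gamma^{-1}$ for $\gamma\in\Gamma$. This defines $u_\sigma$ for every $\sigma\in\Sigma$, and
$$\emptyset\ne\{u_\sigma>0\}\subset\sigma.\tag{3}$$
Put
$$\psi_\sigma=\sup_{\gamma\in\Gamma}\max(u_{\gamma\sigma},0).$$
This function is $\Gamma$-invariant, so it is defined on $X$ and on every covering of $X$. It satisfies (b) on each of them, and it equals $\max(u_\sigma,0)$ on $\sigma$. The closures of the elements of $\Sigma$ are disjoint and locally finite. So $\psi_\sigma$ is locally the positive part of a single $u_{\gamma\sigma}$.

## 3. A foliation with a compact leaf

**Lemma 5.** *For all $\sigma,\tau\in\Sigma$ we have $\partial u_\sigma\wedge\partial u_\tau=0$ on $\tilde X$.*

*Proof.* Work on $M_\tau$, with $u=u_\tau$ and $\psi=\psi_\sigma$. For $0\le\chi\in C_c^\infty(\mathbb R)$, the form
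$$T=\chi(u)\,du\wedge d^cu\wedge\kappa^{n-2}$$
is closed and positive, of type $(n-1,n-1)$. For a real function $v$ we have $dv\wedge d^cv\wedge T=c\,\chi(u)|\partial v\wedge\partial u|^2dV$ with $c>0$.

The form $\psi\,d^c\psi$ is locally Lipschitz, with differential $d\psi\wedge d^c\psi$. Hence
$$\int\eta_R^2\,d\psi\wedge d^c\psi\wedge T=-2\int\eta_R\psi\,d\eta_R\wedge d^c\psi\wedge T.$$
By (b), $\psi|d\eta_R|$ is bounded independently of $R\ge1$. So Cauchy–Schwarz gives
$$\int\eta_R^2\chi(u)|\partial\psi\wedge\partial u|^2\le4\int\psi^2\chi(u)|\partial\eta_R\wedge\partial u|^2\le C\int_{M_\tau\setminus B_R}\chi(u)|du|^2.$$
The right side tends to $0$ by (c). Since $\chi$ is arbitrary, the holomorphic form $\partial u_\sigma\wedge\partial u_\tau$ vanishes on $\{u_\sigma>0\}$. It therefore vanishes everywhere. ∎

Let $M$ now be any connected covering of $X$, possibly $X$ itself. A *first integral* is a nowhere locally constant holomorphic function $f$, on an open subset of $M$, whose lift satisfies $df\wedge\partial u_\sigma=0$. By Lemma 5 this condition is independent of $\sigma$, so it is $\Gamma$-invariant. First integrals exist near every point: take a local holomorphic function with real part $u_\sigma$.

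Two first integrals $f,f'$ satisfy $df\wedge df'=0$, and so each is locally constant on the level sets of the other. Indeed, near a generic point of $\{f=t\}$ there are coordinates with $f=t+z_1^m$, and then $f'$ depends only on $z_1$. Thus the germ $F_x$ of $\{f=f(x)\}$ at $x$ does not depend on $f$.

By a *leaf* we mean a nonempty **closed** connected set $L\subset M$ whose germ at each $x\in L$ is $F_x$. Two leaves that meet are equal. Likewise, a connected subset of a level set of a first integral lies in any leaf that it meets. In both cases the reason is that the intersection is open and closed. The functions $\psi_\sigma$ are constant on leaves, and so is $u_\tau$ when $M=M_\tau$.

**Lemma 6.** *Let $Q\subset M$ be compact and $a<\infty$. The leaves of volume at most $a$ that meet $Q$ all lie in one compact set. In particular, leaves of finite volume are compact.*

*Proof.* On these leaves $\psi_\sigma\le\max_Q\psi_\sigma<\sup u_\sigma$ for every $\sigma$. There are finitely many orbits in $\Sigma$, and $w=1$ over $K$. So (d) gives a common positive lower bound for $w$ on these leaves. Hence all their points are centres of $\Lambda$-charts, for one $\Lambda$.

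By Lelong's bound, such a leaf has volume at least $c(n,\Lambda)>0$ in the ball of radius $\sqrt\Lambda$ about each of its points. Being connected, it has diameter bounded in terms of $n$, $\Lambda$ and $a$. Since $M$ is complete, the lemma follows. ∎

**Lemma 7.** *Some $M_\tau$ contains a compact leaf.*

*Proof.* Suppose that $\sigma\ne\tau$ and $du_\sigma\wedge du_\tau\equiv0$. The meromorphic function $\partial u_\sigma/\partial u_\tau$ is then real-valued, hence a nonzero constant. This constant is negative, since otherwise the disjoint nonempty sets $\{u_\sigma>0\}$ and $\{u_\tau>0\}$ in (3) would be nested.

Three nonzero forms cannot be pairwise negative multiples of each other. So by $(*)$ there are $\sigma,\tau$ with $du_\sigma\wedge du_\tau\not\equiv0$. By real analyticity, this form is nonzero somewhere in $\{u_\sigma>0\}$.

On $M_\tau$ put $u=u_\tau$ and $\psi=\psi_\sigma$, and consider the smooth map $\Phi=(\psi,u):\{\psi>0\}\to\mathbb R^2$. For large $t$, the open set
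$$W=\{\psi>0,\ |u|<t,\ d\psi\wedge du\ne0\}$$
is nonempty, and $\Phi(W)$ is open. Put $J=|d\psi\wedge du|/|du|^2$ on $W$. By the coarea formula and (c),
$$\int_{\mathbb R^2}\Big(\int_{W\cap\Phi^{-1}(y)}J^{-1}\Big)dy=\int_W|du|^2<\infty.$$
By Sard's theorem, there is a regular value $y\in\Phi(W)$ of $\Phi$ for which the inner integral is finite. Let $L$ be a component of $\Phi^{-1}(y)$. It lies in $W$, and it is closed in $M_\tau$.

Near a point of $L$, write $u=\operatorname{Re}f$ with $f$ a holomorphic submersion. By Lemma 5, $\psi=\operatorname{Re}H(f)$ for a holomorphic function $H$ of one variable. So $L$ is locally a level set of $f$, and $J=|\operatorname{Im}H'(f)|$ is constant on $L$. Thus $L$ is a leaf of finite volume, and it is compact by Lemma 6. ∎

## 4. The leaf space

Call a compact leaf *principal* if it is the zero set of a first integral defined on a neighbourhood of it.

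**Lemma 8.** *The union $V$ of the principal leaves of $M$ is open. There is a proper holomorphic map from $V$ onto a one-dimensional complex manifold whose fibres are these leaves.*

*Proof.* Let $L=f^{-1}(0)$ be principal. Choose an open $U\supset L$ that is relatively compact in the domain of $f$, and let $0<\varepsilon<\min_{\partial U}|f|$. Then $f$ maps $N=U\cap\{|f|<\varepsilon\}$ properly to the disc of radius $\varepsilon$. The components of its fibres are principal leaves. Stein factorization makes the set of these leaves a normal, hence smooth, complex curve.

The sets $N$ form a basis of neighbourhoods of $L$, so the space of principal leaves is Hausdorff. The complex structures agree on overlaps, because a function on the quotient is holomorphic exactly when its pull-back is. Properness is local on the target. ∎

**Lemma 9.** *Let $L_j$ be distinct compact leaves of bounded volume that converge to a compact set $A$ in the Hausdorff metric. Then $A$ is a leaf.*

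*Proof.* The set $A$ is connected. Fix $q\in A$ and a first integral $f$ with $f(q)=0$, defined near a closed coordinate ball centred at $q$. We must show that $A=\{f=0\}$ near $q$.

Inside the ball, $L_j$ is a union of components of level sets of $f$. By Lelong's bound, at most $m$ of them meet the open ball of half the radius, with $m$ independent of $j$. So $f$ takes at most $m$ values on the part of $A$ in the smaller ball. Hence $A\subset\{f=0\}$ near $q$.

For the converse, choose coordinates $(z,\zeta)\in\mathbb C^{n-1}\times\mathbb C$ centred at $q$, and a small polydisc $D'\times D''$ with $f\ne0$ on $\overline{D'}\times\partial D''$. Take $q_j\in L_j$ with $q_j\to q$. Let $Z_j\subset L_j$ be the component through $q_j$ of $\{f=f(q_j)\}$ in the polydisc.

By Rouché's theorem, for large $j$ the set $Z_j$ is a branched covering of $D'$ with boundedly many sheets. So it is the zero set of a monic polynomial $P_j\in\mathcal O(D')[\zeta]$ of bounded degree, with all roots in $D''$. By Montel's theorem, a subsequence converges to a monic polynomial $P$. We have $P(q)=0$, and the zeros of $P$ lie in $A$ by continuity of roots.

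It remains to show that $P$ vanishes on $\{f=0\}$ near $q$. If not, there is a holomorphic disc $\gamma$ in $\{f=0\}$ with $\gamma(0)=q$ and $P\circ\gamma\not\equiv0$. This disc lies in any leaf that it meets, so it meets at most one $L_j$. Thus $P_j\circ\gamma$ has no zeros for large $j$, while $P(\gamma(0))=0$. This contradicts Hurwitz's theorem. ∎

**Proof of Theorem 2.** Take $M=M_\tau$ as in Lemma 7, and let $u=u_\tau$.

*Every compact leaf $L$ of $M$ is principal.* At each $x\in L$ there is a unique holomorphic germ that vanishes at $x$ and has real part $u-u(L)$. Its zero set is the germ of $L$. By uniqueness, these germs form a section of $\mathcal O_M$ over the compact set $L$. Such a section extends to a neighbourhood of $L$, and gives the required first integral.

*Compact leaves cover $M$.* Their union $V$ is nonempty and open. Let $V_0$ be a component of $V$, and consider its proper map onto a Riemann surface given by Lemma 8. The critical values form a closed discrete set, so the regular values form a connected set. The regular fibres are therefore homologous. Since $M$ is Kähler, they all have the same volume.

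Given $x\in\overline{V_0}$, choose distinct regular fibres through points $x_j\to x$. By Lemma 6 they stay in a compact set, so a subsequence converges in the Hausdorff metric. By Lemma 9 the limit is a compact leaf through $x$. Thus $V_0$ is closed, and $V_0=M$.

*Principal leaves cover $X$.* Let $\pi:M\to X$ be the covering, let $L'=f^{-1}(0)$ be a principal leaf of $M$, and put $L=\pi(L')$. Each $x\in L$ has finitely many preimages in $L'$, and the germ of $L'$ at each of them projects onto $F_x$. Since $L'$ is compact, it follows that $L$ is a compact leaf and that $L'\to L$ is a finite covering.

Regard the germs of $f$ at these preimages as germs at $x$, and multiply them. This gives a section of $\mathcal O_X$ over $L$. It extends to a first integral near $L$ with zero set $L$.

Lemma 8, applied to $X$, now gives the required map. ∎

## 5. The weakly 1-complete case

Assume (iii). Subtracting a constant from the exhaustion and taking the positive part, we get a continuous plurisubharmonic exhaustion $\varphi\ge0$ that vanishes near $K$. For $c>0$, let $Y_c$ be the component of $\{\varphi<c\}$ containing $K$. We apply Theorem 2 to $Y_c$ and let $c\to\infty$.

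*A complete metric.* This construction is standard (compare [D82]). The function $\rho_0=-\log(1-\varphi/c)$ is plurisubharmonic on $Y_c$ and tends to $\infty$ at $\partial Y_c$. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi''=1$ on $[2,\infty)$. Take a Richberg smoothing $\rho$ of $\rho_0$, with $\delta<1$ and $\delta\,\chi'(\rho_0+1)\le1/2$. Then
$$\kappa+dd^c\chi(\rho)\ \ge\ \tfrac12\kappa+\chi''(\rho)\,d\rho\wedge d^c\rho.$$
So the left side is a complete Kähler metric on $Y_c$. It equals $\kappa$ near $\{\varphi=0\}$.

*The hypotheses of Theorem 2.* The function $w=1-\varphi/c$ is positive on $Y_c$, and it is superharmonic for every Kähler metric. The sets $\{w\ge\varepsilon\}\subset Y_c$ are compact.

A component of $Y_c\setminus K$ that is relatively compact in $Y_c$ would be a relatively compact component of $X\setminus K$, so there is none. Choose a path in $\tilde X$ that meets three elements of $\Sigma$. For large $c$ it lies in one component of $p^{-1}(Y_c)$. In this connected covering of $Y_c$, and hence in the universal one, the preimage of $Y_c\setminus K$ has at least three components. So $Y_c$ satisfies $(*)$.

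For all large $c$ we therefore get a proper holomorphic surjection $Y_c\to S_c$ with connected fibres. The Riemann surface $S_c$ is noncompact, because $Y_c$ is.

*Gluing.* Let $c<c'$. By the maximum principle, $\varphi$ is constant on the fibres of $Y_{c'}\to S_{c'}$, so $Y_c$ is a union of such fibres. A holomorphic map from a compact connected analytic set to a noncompact Riemann surface is constant. So the two maps have the same fibres in $Y_c$, and $S_c$ is identified with an open subset of $S_{c'}$.

The resulting map $X=\bigcup Y_c\to\bigcup S_c$ is holomorphic, surjective and proper. This completes the proof of Theorem 1. ∎

## 6. Supplement: ends of mixed types

Theorem 3.1 of [NR08] has the same conclusion as Theorem 1. In place of (i)–(iii), it assumes that for some compact $K$ each component $E$ of $X\setminus K$ has one of the following types.

- **(BG)** $X$ has bounded geometry along $E$.
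- **(RH)** $X$ has a positive Green's function that vanishes at infinity along $E$.
- **(W)** Some continuous plurisubharmonic function on $X$ exhausts $\bar E$.
- **(SP)** $E$ is parabolic, the Ricci curvature is bounded below on $E$, and the balls of some fixed radius centred in $E$ have volume bounded away from zero.

These properties persist when $K$ is enlarged, so we may assume that $K$ is as in $(*)$. Assign one type to each component.

*Suppose first that no end has type (SP).* Choose a continuous plurisubharmonic $\varphi\ge0$ that exhausts the closures of the (W) ends and vanishes near their complement. Form $Y_c$ and its metric as in Section 5. The metric is unchanged on the other ends.

Let $w=1-\varphi/c$ on the (W) ends. Let $w=\min(1,CG(o,\cdot))$ on the (RH) ends, with $C$ so large that this equals $1$ near $K$. Let $w=1$ elsewhere. Theorem 2 applies to $Y_c$ with this $w$, and the maps glue as before.

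*Every (SP) end has type (W).* For this step alone we quote two further results.

- **Nakai's theorem** [N; see also HN]. A parabolic end $E$ with smooth boundary carries a proper function $e:\bar E\to[0,\infty)$ that is harmonic in $E$ and zero on $\partial E$.
- **The mean value inequality** [L12, Chapter 14]. Suppose that $\mathrm{Ric}\ge-C$, $h\ge0$ and $\Delta h\ge-Ch$ on $B(x,2)$. Then for $r\le1$, the value $h(x)$ is at most $C'(n,C)$ times the mean of $h$ over $B(x,r)$.

Form $Y_c$ and $w$ as above, with $w=1$ on the (SP) ends. We claim that Proposition 4 still holds for $Y_c$. Its proof used bounded geometry only to make Lemma 3 uniform on a side where $w\equiv1$. Such a side lies over $K$ and the (BG) and (SP) ends.

Far out in an (SP) end, or in a lift of one, the Bishop–Gromov inequality gives $\operatorname{vol}B(x,r)\ge cr^{2n}$ for $r\le1$. By Bochner's formula, the mean value inequality applies to $h=|dv|^2$ for harmonic $v$. This gives (2) for metric balls, and hence the uniform oscillation bound. The rest of the end is relatively compact, so charts suffice there. This proves the claim.

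Now let $E$ be an (SP) end, identified with its copy in $M$. Scale $e$ to have flux one. In Proposition 4, choose the exhaustion so that $\Omega_k\cap E=\{e<t_k\}$, for regular values $t_k\to\infty$. Let $b_k$ be the value of $u_k$ on $\{e=t_k\}$, and let $C_1$ bound all $|u_k|$ on $\partial E$. Green's identity for $u_k$ and $e$ gives
$$|b_k-t_k|=\Big|\int_{\partial E}u_k\,\partial_\nu e\Big|\le C_1.$$
By the maximum principle, $|u_k-e|\le C_1$ on $\Omega_k\cap E$. So $u$ exhausts $\bar E$. The function $\max(u,0)$ on $E$, extended by zero, is plurisubharmonic on $X$ by (a). Thus $E$ has type (W), and the first case applies. ∎
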